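# Inverse anisotropic mean curvature flow without ellipticity: universal estimates and arbitrary initial sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove interior $W^{1,q}$ estimates, for every $q<\infty$, for the weak inverse anisotropic mean curvature flow. The constants do not depend on any smoothness or ellipticity of the anisotropy. For $n\ge3$ the estimate fails when $q=\infty$. We then show that, for every convex anisotropy, a unique $W^{1,1}_{\rm loc}$ flow starts from every bounded measurable set of positive volume. This flow is Lipschitz once its level sets have left the initial set, and it is asymptotic to an expanding Wulff shape.

## 1. Introduction

Let $n\ge2$ and let $W\subset\mathbb R^n$ be a compact convex set with $0$ in its interior. Put
$$F(p)=\max_{a\in W}a\cdot p,\qquad F^\circ(x)=\inf\{r>0:x\in rW\},\qquad \partial F(p)=\{a\in W:a\cdot p=F(p)\}.$$
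We assume no symmetry, smoothness or strict convexity. The level set equation of the flow is
$$\operatorname{div}z=F(\nabla u),\qquad z\in\partial F(\nabla u).$$
Throughout, $H=F(\nabla u)$. Multiplying $F$ by a positive constant does not change the equation, so we assume
$$\kappa^{-1}|p|\le F(p)\le|p|.$$

A *test function* is a bounded, compactly supported $W^{1,1}$ function. The weak formulation of [HI, DGX] is
$$\int \big[F(\nabla u+\nabla\phi)-F(\nabla u)+\phi F(\nabla u)\big]\,dx\ge0. \tag{1}$$

A function $u\in W^{1,1}_{\rm loc}\cap L^\infty_{\rm loc}(\Omega)$ is a *solution in the open set* $\Omega$ if (1) holds for all test functions supported in $\Omega$.

A *flow starting from* a measurable set $E$ is a function $0\le u\in W^{1,1}_{\rm loc}\cap L^\infty_{\rm loc}(\mathbb R^n)$ that vanishes a.e. on $E$, tends to $+\infty$ at infinity, and satisfies (1) for all test functions vanishing a.e. on $E$. If $E$ is open with Lipschitz boundary, this means that $u$ is a nonnegative proper solution in $\mathbb R^n\setminus\overline E$ with zero trace.

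### Previous results

- Huisken and Ilmanen [HI] created the isotropic theory, and Moser [Mo] introduced the $p$-harmonic approximation. Chen and Lien [CL] proved that isotropic calibrated $BV$ solutions are locally Lipschitz.
- Della Pietra, Gavitone and Xia [DGX] proved existence, uniqueness and the bound $H\le\sup_{\partial E}H_F^+$, where $H_F$ is the anisotropic mean curvature. They assume that $F$ is a smooth uniformly elliptic norm and that $E$ is smooth.
- Cabezas-Rivas, Moll and Solera [CMS1] proved existence and uniqueness in $BV$ for arbitrary norms and Lipschitz initial sets. They obtain continuity under an interior rolling Wulff shape condition. When $W$ is a polytope, even a round ball fails that condition.
- For smooth uniformly elliptic norms and smooth $E$, Gao, Wei and Zhou proved a local gradient estimate, the decay $H\le C/|x|$ and asymptotics [GWZ1], and eventual smoothness [GWZ2]. Their local estimate depends on the ellipticity and the third derivatives of $F$.

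### New results

**Theorem A.** There is $C=C(n,\kappa)$ such that every locally Lipschitz solution in a ball $B_R$ satisfies
$$\Big(R^{-n}\int_{B_{R/2}}H^q\Big)^{1/q}\le \frac{Cq^2}{R}\qquad(1\le q<\infty),\tag{2}$$
$$|u(x)-u(y)|\le C\,\frac{|x-y|}{R}\log^2\frac{2R}{|x-y|}\qquad(x,y\in B_{R/2}).\tag{3}$$

If $F$ is a norm, John's theorem gives $\kappa=\sqrt n$ after a linear change of variables. In those coordinates $C$ depends only on $n$.

Let $P(G)=\int_{\partial^*G}F(\nu)\,d\mathcal H^{n-1}$, where $\nu$ is the outer normal.

**Theorem B.** Let $E$ be bounded and measurable with $|E|>0$, and let $m=\inf\{P(G):G\supset E,\ G\text{ bounded}\}$.

**(a)** There is a unique flow $u$ starting from $E$. It satisfies $P(\{u<t\})=me^t$ for a.e. $t>0$.

**(b)** Estimates (2) and (3) hold in every ball $B_R\subset\mathbb R^n\setminus\overline E$. In particular, $u\in W^{1,q}_{\rm loc}\cap C^{0,\alpha}_{\rm loc}(\mathbb R^n\setminus\overline E)$ for all $q<\infty$ and $\alpha<1$.

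**(c)** Let $T_0=\lim_{\delta\to0}\operatorname{ess\,sup}_{\{\operatorname{dist}(\cdot,E)<\delta\}}u<\infty$. For each $t>T_0$, the function $\max(u,t)$ is Lipschitz, and $H\le C/(1+|x|)$ a.e. on $\{u>t\}$, with $C=C(F,E,t)$. If $E$ is open with $C^1$ boundary, then $T_0=0$.

**(d)** Suppose $E$ is open with Lipschitz boundary, and put $d(x)=\inf_{y\in E}F^\circ(x-y)$. Suppose that for some $\Lambda,\delta>0$ there is $z\in\partial F(\nabla d)$ with $\operatorname{div}z\le\Lambda$ distributionally in $\{0<d<\delta\}$. Then $H\le\Lambda$ a.e.

**(e)** As $|x|\to\infty$,
$$u(x)=(n-1)\log F^\circ(x)+\log\frac{n|W|}{m}+o(1).$$

For smooth data, (d) applies with $\Lambda=\sup H_F^+$, because the parallel hypersurfaces have anisotropic principal curvatures $k_i/(1+dk_i)\le k_i$. So Theorem B contains the existence, uniqueness and global bound of [DGX]. The hypothesis $|E|>0$ is necessary, by Lemma 1 below with $v=u+1$.

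**Theorem C.** Let $n\ge3$ and $F(p)=|(p_1,p_2)|+|(p_3,\dots,p_n)|$. In a fixed ball about $0$ there are smooth solutions $u_\varepsilon$, for all small $\varepsilon>0$, with $|\nabla u_\varepsilon(0)|=\log(1/\varepsilon)$. There is also a continuous solution with $u_0(0,y,0,\dots,0)=y\log(1/|y|)$.

Thus the local gradient estimate of the smooth theory is false for general norms, and the range of exponents in Theorem A is optimal for $n\ge3$. We do not decide whether $\log^2$ in (3) can be replaced by $\log$.

### Method and credits

The main new ingredient is the inequality
$$\int_{B_{s_1}}e^{-2u}(H-\Lambda)_+^2\le\frac5{s_2-s_1}\int_{B_{s_2}}e^{-2u}(H-\Lambda)_+\qquad(\Lambda\ge0).\tag{4}$$
We prove it without differentiating the equation. An obstacle problem measures how far a sublevel set is from having mean curvature at most $\Lambda$. We compare the change of this deficit under the flow with its change under Minkowski addition of $rW$.

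The obstacle problem is a version of the one that defines variational mean curvature [BGT]. Obstacle problems have recently served as Calderón–Zygmund decompositions in other settings; see [GM, DKM] and their references. Lemma 1 adapts arguments of [HI, MS]. Lemma 2 is Moser iteration (compare [MRS]). Step 1 of Section 6 follows [Mo, CMS1, CMS2].

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n$ and $\kappa$.

## 2. Preliminaries

Inequality (1) holds on a linear space of test functions if and only if there is a measurable $z\in\partial F(\nabla u)$ with
$$\int (z\cdot\nabla\phi+\phi H)=0\tag{5}$$
on that space. Sufficiency follows from convexity. Conversely, (1) implies that the linear functional $\nabla\phi\mapsto-\int\phi H$ is dominated by the continuous sublinear functional $\Psi\mapsto\int F'(\nabla u;\Psi)$ on $L^1$, where $F'$ is the directional derivative. The Hahn–Banach theorem then gives $z$.

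Call $u\in W^{1,1}_{\rm loc}\cap L^\infty_{\rm loc}(\mathbb R^n)$ a *subsolution off $E$* if, for some $z\in\partial F(\nabla u)$, the integral in (5) is $\le0$ for all test functions $\phi\ge0$ vanishing a.e. on $E$. *Supersolutions* are defined by the opposite inequality.

Every flow is a subsolution on all of $\mathbb R^n$, with field $z1_{\{u>0\}}$. To see this, insert $\phi\min(u/\varepsilon,1)$ in (5), discard the nonnegative term $\varepsilon^{-1}\int_{\{u<\varepsilon\}}\phi H$, and let $\varepsilon\to0$.

**Lemma 1.** Let $v$ be a subsolution and $u\ge0$ a supersolution off a measurable set $E$, with $u\to\infty$ at infinity. If $v\le u$ a.e. on $E$, then $v\le u$ a.e.

*Proof.* Let $0<s<1$, $T>0$ and $\tilde v=s\min(v,T)$. The set $G=\{\tilde v>u\}$ is bounded and essentially disjoint from $E$. The field of $v$ lies in $\partial F(\nabla\tilde v)$, and $F(\nabla v)\ge s^{-1}F(\nabla\tilde v)$.

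Test the inequality for $v$ with $\alpha=(e^{-u}-e^{-\tilde v})_+$, and the one for $u$ with $e^{-u}(\tilde v-u)_+$. Using $a\cdot p\le F(p)$ for $a\in W$, we get
$$\int_Ge^{-u}\big(F(\nabla\tilde v)-F(\nabla u)\big)+(s^{-1}-1)\int\alpha F(\nabla\tilde v)\le0\le\int_Ge^{-u}\big(F(\nabla\tilde v)-F(\nabla u)\big).$$
Hence $\nabla\tilde v=0$ a.e. on $G$, and then $\nabla u=0$ a.e. on $G$. So the compactly supported function $(\tilde v-u)_+$ is zero. Let $s\to1$ and $T\to\infty$. ∎

Consequently flows are unique, and they decrease when the initial set increases. The flow starting from $y+rW$ is
$$U_{y,r}(x)=(n-1)\log^+\frac{F^\circ(x-y)}r,$$
with field $(x-y)/F^\circ(x-y)$. Therefore
$$y+rW\subset E\subset RW\quad\Longrightarrow\quad U_{0,R}\le u\le U_{y,r}.\tag{6}$$

**Lemma 2.** (i) A locally Lipschitz solution in $B_1$ satisfies $\operatorname{osc}_{B_{3/4}}u+\int_{B_{3/4}}H\le C$.

(ii) A locally Lipschitz subsolution in $\mathbb R^n$ satisfies $\sup_{B_{\rho/2}}(u-t)_+\le C\rho^{-n}\int_{B_\rho}(u-t)_+$ for every $t$ and every ball $B_\rho$.

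*Proof.* (i) For a cutoff $\eta\ge0$ and $\beta\in\mathbb R$, inserting $\eta e^{\beta u}$ in (5) gives
$$|1+\beta|\int\eta e^{\beta u}H\le\int e^{\beta u}|\nabla\eta|.$$
The case $\beta=0$ bounds $\int_{B_{3/4}}H$. It also gives $\int_{B_\rho(x)}|\nabla u|\le C\rho^{n-1}$ whenever $B_{2\rho}(x)\subset B_1$. By the Poincaré and John–Nirenberg inequalities,
$$\int_{B_{7/8}}e^{\beta_0u}\int_{B_{7/8}}e^{-\beta_0u}\le C$$
for small $\beta_0=\beta_0(n,\kappa)>0$.

Choose $\beta_0=\chi^{-j-1/2}$, where $\chi=n/(n-1)$ and $j\in\mathbb N$. The exponents $\beta=\pm\beta_0\chi^i$ then stay away from $-1$, so
$$\int\eta|\nabla e^{\beta u}|\le C\int e^{\beta u}|\nabla\eta|.$$
Moser iteration with the $W^{1,1}$ Sobolev inequality gives $\sup_{B_{3/4}}e^{\pm\beta_0u}\le C\int_{B_{7/8}}e^{\pm\beta_0u}$. Multiply these two bounds.

(ii) Put $g=(u-t)_+$. Testing with $\eta g^\beta$, $\beta\ge1$, gives $\int\eta|\nabla g^\beta|\le\kappa\int g^\beta|\nabla\eta|$. The same iteration applies. ∎

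## 3. An obstacle problem

Let $X$ be the space of bounded, compactly supported $BV$ functions on $\mathbb R^n$. Let $\mathcal L$ be the space of Lipschitz functions that are constant outside a compact set.

For $g\in X+\mathbb R$ put $V(g)=\int F(Dg)$. This functional is convex, positively homogeneous and $L^1_{\rm loc}$ lower semicontinuous. It satisfies the coarea formula $V(g)=\int P(\{g<t\})\,dt$ and
$$V(g\vee h)+V(g\wedge h)\le V(g)+V(h).\tag{7}$$

Let $A$ be bounded and open, and let $f\in\mathcal L$. If $z\in\partial F(\nabla f)$ and $\operatorname{div}z=H\in L^\infty$ near $\overline A$, then
$$V(f+\psi)\ge V(f)-\int H\psi\qquad(\psi\in X,\ \psi=0\text{ off }A).\tag{8}$$
For smooth $\psi$ supported near $\overline A$ this follows from convexity. The general case follows by mollification, since $V(f+\psi*\varrho_\varepsilon)\le V(f+\psi)+V(f-f*\varrho_\varepsilon)$. If only $\operatorname{div}z\ge H$, then (8) holds for $\psi\le0$.

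Call $w$ *admissible* for $(f,A)$ if $0\le w-f\in X$ and $w=f$ a.e. off $A$. For $\lambda\ge0$ define
$$J_\lambda(f,w)=V(f)-V(w)-\lambda\int(w-f),\qquad D(f;\lambda,A)=\max_{w\text{ admissible}}J_\lambda(f,w)\ge0.$$
Truncating $w$ at $\max f$ does not decrease $J_\lambda$. By $BV$ compactness, there is therefore a maximizer for which $\int(w-f)$ is least. We denote it by $w(f;\lambda,A)$; it is at most $\max f$.

The function $D$ is nondecreasing in $A$, and convex and Lipschitz in $\lambda$. As a maximum of affine functions of $\lambda$, it satisfies
$$\partial_\lambda D(f;\lambda,A)=-\int\big(w(f;\lambda,A)-f\big)\quad\text{for a.e. }\lambda.\tag{9}$$

Finally, put $f_r(x)=\min_{a\in W}f(x-ra)$. Then $f_r\in\mathcal L$ and
$$\frac{f-f_r}{r}\to F(\nabla f)\quad\text{boundedly a.e. as }r\downarrow0.\tag{10}$$

**Lemma 3.**

**(a)** If $f'\le f$, $\lambda'\ge\lambda$ and $A'\subset A$, then $w(f';\lambda',A')\le w(f;\lambda,A)$. In particular, the least maximizer is unique.

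**(b)** Suppose the open sets $A^r$ satisfy $A^r\subset A+ra$ for all $a\in W$. Put $w=w(f;\lambda,A)$ and $w^r=w(f_r;\lambda,A^r)$. Then $w^r\le w(\cdot-ra)$ a.e. for each $a\in W$, and
$$\liminf_{r\downarrow0}\frac1r\int(w-w^r)\ge V(w).$$

**(c)** Suppose $A$ has finite perimeter, $g,h\in\mathcal L$, and (8) holds with $g$ in place of $f$. Then
$$D(h;\lambda,A)\ge D(g;\lambda,A)+\int_A\big[(g-h)_+(H-\lambda)-(h-g)_+(H-\lambda)_+\big]-2\int_{\partial^*A}(g-h)_+\,d\mathcal H^{n-1}.$$

**(d)** Let $u\in\mathcal L$ and $w=w(u;\lambda,A)$. There is a compactly supported $0\le\omega\in L^1(\mathbb R)$ such that, for every nondecreasing $\Theta\in C^1(\mathbb R)$,
$$D(\Theta(u);\lambda,A)=J_\lambda(\Theta(u),\Theta(w))=\int\Theta'\omega\,dt.$$

*Proof.* (a) Call the two maximizers $w'$ and $w$, and put $I=\int(w'-w)_+$. Since $w\vee w'$ is admissible for $(f,A)$, we have $V(w)\le V(w\vee w')+\lambda I$. By (7), $V(w\wedge w')\le V(w')+\lambda'I$. Thus $w\wedge w'$, which is admissible for $(f',A')$, is also a maximizer. Minimality of the integral forces $I=0$.

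(b) The first claim follows from (a) and translation invariance. In particular $w^r\le w$. Take finitely many $a_i\in W$ and $0\le\chi_i\in C_c^\infty$ with $\sum\chi_i\le1$. Then
$$\frac1r\int(w-w^r)\ge\sum_i\int\chi_i\,\frac{w-w(\cdot-ra_i)}r\longrightarrow\int\Big(\sum_i\chi_ia_i\Big)\cdot Dw.$$
The fields $\sum\chi_ia_i$ are uniformly dense in $C_c(\mathbb R^n;W)$. Hence the supremum of the right side is $V(w)$.

(c) Let $w=w(g;\lambda,A)$ and $e=1_{A^c}(g-h)_+$. Put
$$\tilde w=w\vee h-e,\qquad\hat w=w\wedge h+e.$$
Off $A$ we have $(\tilde w,\hat w)=(h,g)$, so $\tilde w$ is admissible for $(h,A)$.

At a.e. point, the approximate gradients of $\tilde w$ and $\hat w$ are those of $w\vee h$ and $w\wedge h$ in some order. The singular part of $De$ has mass $b=\int_{\partial^*A}(g-h)_+\,d\mathcal H^{n-1}$. Thus (7) gives
$$V(\tilde w)+V(\hat w)\le V(w)+V(h)+2b.$$
Since $\tilde w+\hat w=w+h$, this and (8) yield
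$$\begin{aligned}J_\lambda(h,\tilde w)&\ge J_\lambda(g,w)+V(\hat w)-V(g)+\lambda\int(\hat w-g)-2b\\&\ge D(g;\lambda,A)+\int_A(\lambda-H)(\hat w-g)-2b.\end{aligned}$$
In $A$ we have $\hat w-g=\min(w-g,h-g)$. This equals $h-g$ where $h<g$, and lies in $[0,h-g]$ elsewhere. The claim follows.

(d) By the coarea formula, $J_\lambda(\Theta(u),\Theta(w))=\int\Theta'\omega$, where
$$\omega(t)=P(\{u<t\})-P(\{w<t\})-\lambda|\{u<t\le w\}|.$$
Choose $L>\Theta'$ on $[\min u,\max u]$, and put $\tilde\Theta(t)=Lt-\Theta(t)$. If $w_1$ is admissible for $\Theta(u)$, then $(w_1+\tilde\Theta(w))/L$ is admissible for $u$. By convexity of $V$ and optimality of $w$,
$$J_\lambda(\Theta(u),w_1)+\int\tilde\Theta'\omega\le LJ_\lambda\Big(u,\frac{w_1+\tilde\Theta(w)}L\Big)\le L\int\omega.$$
So $J_\lambda(\Theta(u),w_1)\le\int\Theta'\omega$, and $\Theta(w)$ is a maximizer. Since $D\ge0$ for every such $\Theta$, we have $\omega\ge0$. ∎

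## 4. The main inequality

Let $u$ be a locally Lipschitz solution in $\Omega$. Let $N\subset\Omega$ be compact and nonempty, and put $A_s=\{\operatorname{dist}(\cdot,N)<s\}$. Fix $0<s_1<s_2$ with $\overline{A_{s_2}}\subset\Omega$. We replace $u$ by an element of $\mathcal L$ that agrees with it near $\overline{A_{s_2}}$.

The field of $u$ belongs to $\partial F(\nabla\Theta(u))$ for every nondecreasing $\Theta\in C^1$. Hence (8) holds for all these functions $\Theta(u)$, with the same $H=F(\nabla u)$.

For $s\le s_2$ put $w_{\lambda,s}=w(u;\lambda,A_s)$. With $\omega$ from Lemma 3(d), define the positive linear functional
$$D_{\lambda,s}[\theta]=\int\theta\omega\,dt,\qquad\theta\in C(\mathbb R).$$
If $\theta=\Theta'\ge0$, then Lemma 3(d) and (8) give
$$D_{\lambda,s}[\theta]=D(\Theta(u);\lambda,A_s)\le\int_{A_s}(H-\lambda)_+\big(\Theta(w_{\lambda,s})-\Theta(u)\big).\tag{11}$$

**Proposition 4.** For $\Lambda\ge0$ and $0\le\theta\in C^1(\mathbb R)$,
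$$\begin{aligned}\int_{s_1}^{s_2}\Big\{\int_{A_s}\theta(u)(H-\Lambda)_+^2&-\Lambda D_{\Lambda,s}[\theta+\theta']-2\int_\Lambda^\infty D_{\lambda,s}[\theta]\,d\lambda\Big\}ds\\&\le D_{\Lambda,s_2}[\theta]+2\int_{A_{s_2}\setminus A_{s_1}}\theta(u)(H-\Lambda)_+.\end{aligned}$$

*Proof.* Let $\Theta'=\theta$ and $f=\Theta(u)$. We bound
$$I_r=\frac1r\int_{s_1-r}^{s_2-r}\big[D(f_r;\Lambda,A_s)-D(f;\Lambda,A_s)\big]ds$$
from both sides as $r\downarrow0$.

*Lower bound.* Put $g^r=\Theta(u-\Lambda r)$. By (10), $(g^r-f_r)/r\to\theta(u)(H-\Lambda)$ boundedly a.e. Since $D_{\Lambda,s}[1]\le V(u)$, we also have, uniformly in $s$,
$$D(g^r;\Lambda,A_s)=D_{\Lambda,s}[\theta(\cdot-\Lambda r)]=D_{\Lambda,s}[\theta]-\Lambda rD_{\Lambda,s}[\theta']+o(r).$$
For a.e. $s$ the set $A_s$ has finite perimeter, and we apply Lemma 3(c) with $g=g^r$ and $h=f_r$. Integrate in $s$, using the coarea formula for the boundary term. Dominated convergence gives
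$$\liminf_{r\downarrow0}I_r\ge\int_{s_1}^{s_2}\Big\{\int_{A_s}\theta(u)(H-\Lambda)_+^2-\Lambda D_{\Lambda,s}[\theta']\Big\}ds-2\int_{A_{s_2}\setminus A_{s_1}}\theta(u)(H-\Lambda)_+.\tag{12}$$

*Upper bound.* Fix $s\in(s_1,s_2)$. Put $w_\lambda=w(f;\lambda,A_s)$ and $w_\lambda^r=w(f_r;\lambda,A_{s-r})$. Lemma 3(b) applies because $W\subset\overline{B_1}$.

Take $b>\max(\Lambda,\|H\|_\infty)$. By (8), $w_b=f$. Lemma 3(b), applied to a countable dense set of $a\in W$, then gives $w_b^r=f_r$. So both deficits vanish at $\lambda=b$, and (9) gives
$$\frac{D(f_r;\Lambda,A_{s-r})-D(f;\Lambda,A_s)}r=\int_\Lambda^b\Big[\int\frac{f-f_r}r-\int\frac{w_\lambda-w^r_\lambda}r\Big]d\lambda.$$
The bracket is bounded above uniformly in $\lambda$, $s$ and small $r$. By (10), Lemma 3(b) and Fatou's lemma, the upper limit of this expression is at most
$$\begin{aligned}\int_\Lambda^b\big(V(f)-V(w_\lambda)\big)d\lambda&=\int_\Lambda^b\big(D_{\lambda,s}[\theta]-\lambda\,\partial_\lambda D_{\lambda,s}[\theta]\big)d\lambda\\&=\Lambda D_{\Lambda,s}[\theta]+2\int_\Lambda^\infty D_{\lambda,s}[\theta]\,d\lambda.\end{aligned}$$
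Since $D_{\Lambda,s}[\theta]$ is nonnegative and nondecreasing in $s$,
$$\frac1r\int_{s_1}^{s_2}\big(D_{\Lambda,s}[\theta]-D_{\Lambda,s-r}[\theta]\big)ds\le D_{\Lambda,s_2}[\theta].$$
A second application of Fatou's lemma now gives
$$\limsup_{r\downarrow0}I_r\le D_{\Lambda,s_2}[\theta]+\int_{s_1}^{s_2}\Big\{\Lambda D_{\Lambda,s}[\theta]+2\int_\Lambda^\infty D_{\lambda,s}[\theta]\,d\lambda\Big\}ds.$$
Combine this with (12). ∎

**Proof of Theorem A.** By scaling, let $R=1$. Take $N=\{0\}$ and $\theta(t)=e^{-2t}$. Then $\theta+\theta'<0$ and $\Theta(w_{\lambda,s})-\Theta(u)\le\frac12e^{-2u}$. By (11),
$$D_{\lambda,s}[\theta]\le\frac12\int_{B_s}e^{-2u}(H-\lambda)_+,\qquad2\int_\Lambda^\infty D_{\lambda,s}[\theta]\,d\lambda\le\frac12\int_{B_s}e^{-2u}(H-\Lambda)_+^2.$$
Proposition 4 therefore gives (4) for $0<s_1<s_2<1$.

For an integer $k\ge3$, multiply (4) by $\Lambda^{k-3}$ and integrate over $\Lambda>0$. For $k=2$, take $\Lambda=0$. In both cases,
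$$\int_{B_{s_1}}e^{-2u}H^k\le\frac{5k}{2(s_2-s_1)}\int_{B_{s_2}}e^{-2u}H^{k-1}.$$
Given an integer $q\ge2$, apply this for $k=q,\dots,2$, starting at radius $1/2$, with increments $1/(4q)$. Lemma 2(i) then gives
$$\int_{B_{1/2}}H^q\le C(10q^2)^{q-1}.$$
Hölder's inequality yields (2) for all $q\ge1$.

The constant in Morrey's inequality is uniform for $q\ge2n$, so $|u(x)-u(y)|\le Cq^2|x-y|^{1-n/q}$ on $B_{1/2}$. The choice $q=2n+\log(1/|x-y|)$ proves (3). ∎

## 5. A gradient bound for compact level sets

**Proposition 5.** Let $u$ be a locally Lipschitz solution in $\Omega$, and let $0<\tau\le1$. Suppose that $N_0=\{x\in\Omega:|u-t_0|\le\tau\}$ has diameter at most $L\rho$ and distance at least $\rho$ from $\mathbb R^n\setminus\Omega$. Then
$$H\le C(n,\kappa,\tau,L)/\rho\quad\text{a.e. on }\{|u-t_0|\le\tau/2\}.$$

*Proof.* Assume $\rho=1$ and $t_0=0$. In this proof constants may depend on $\tau$ and $L$. Theorem A gives $\|H\|_{L^{6n}(N_0)}\le C$. It also gives $|u(x)-u(y)|\le C|x-y|^{1/2}$ for $x\in N_0$ and $|x-y|\le1/4$. Define
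$$\mu(\Lambda,t)=|\{H>\Lambda,\ |u|\le t\}|.$$

Let $\Lambda\ge1$, $t\ge\tau/2$ and $\sigma>0$, with $t+2\sigma\le\tau$. We apply Proposition 4 with $N=\{|u|\le t+\sigma\}$, which we may assume nonempty, and $s_2=2s_1=c\sigma^2$. For small $c$,
$$A:=A_{s_2}\subset\{|u|\le t+2\sigma\}.$$
Choose $0\le\theta\le1$ equal to $1$ on $[-t,t]$ and supported in $(-t-\sigma,t+\sigma)$, with $|\theta'|\le2/\sigma$. The last term in Proposition 4 then vanishes.

Put $w=w_{\Lambda,s_2}$, $\phi=w-u$ and $S=\{\phi>0\}\subset A$. By (11) and Lemma 3(a), $D_{\lambda,s}[1]\le\int(H-\lambda)_+\phi$ for $\lambda\ge\Lambda$ and $s\le s_2$. Since $(H-\Lambda)_+\le\Lambda(H-\Lambda)_+\le H^2$, Proposition 4 gives
$$\mu(\Lambda+\sigma,t)\le C\sigma^{-4}\int H^2\phi.\tag{13}$$

We have $V(w)\le V(u)$, and $\nabla w=\nabla u$ a.e. off $S$. Hence
$$\int_SF(\nabla w)+\int F(D^sw)\le\int_SH,$$
where $D^sw$ is the singular part of $Dw$. It follows that $|D\phi|(\mathbb R^n)\le2\kappa\int_SH$. The Sobolev and Hölder inequalities give
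$$\int H^2\phi\le C\|H\|_{L^{2n}(S)}^2\|H\|_{L^1(S)}\le C|S|^{1+\frac1{2n}}.\tag{14}$$

To bound $|S|$, put $\phi_\varepsilon=\min(\phi,\varepsilon)$. Optimality of $w$ gives $V(w)\le V(w-\phi_\varepsilon)-\Lambda\int\phi_\varepsilon$. Applying (7) to $w-\varepsilon$ and $u$ gives
$$V(w-\phi_\varepsilon)+V(u+\phi_\varepsilon)\le V(w)+V(u).$$
Together with (8), these imply $\int(H-\Lambda)\phi_\varepsilon\ge0$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain $\int_S(H-\Lambda)\ge0$. Thus
$$\sigma|S|\le\int_A(H-\Lambda+\sigma)_+\le C\mu(\Lambda-\sigma,t+2\sigma)^{1-\frac1{6n}}.\tag{15}$$

Let $1+\gamma=(1+\frac1{2n})(1-\frac1{6n})>1$. By (13)–(15),
$$\mu(\Lambda+\sigma,t)\le C\sigma^{-6}\mu(\Lambda-\sigma,t+2\sigma)^{1+\gamma}.$$
Set $t_i=\frac\tau2(1+2^{-i})$ and $\mu_i=\mu(\Lambda_0+\tau-t_i,t_i)$, with $\Lambda_0\ge1$. Then $\mu_{i+1}\le C\,64^i\mu_i^{1+\gamma}$ and $\mu_0\le C/\Lambda_0$. If $\Lambda_0=\Lambda_0(n,\kappa,\tau,L)$ is large, then $\mu_i\to0$. Hence $\mu(\Lambda_0+\tau/2,\tau/2)=0$. ∎

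## 6. Proof of Theorem B

Uniqueness follows from Lemma 1.

### Step 1. Finite unions of Wulff shapes have Lipschitz flows

Let $K=\bigcup_{i=1}^k(y_i+r_iW)$ and $r=\min r_i>0$. For $1<p<n$ choose smooth strictly convex bodies $W_p\subset W$, containing $0$ in their interiors, with $W_p\to W$ as $p\to1$. Define $F_p$, $F_p^\circ$ and $K_p$ using $W_p$ in place of $W$.

The *potential* of a compact set is the unique minimizer of $\int F_p(-\nabla v)^p$ among $v\in L^{np/(n-p)}$ with $\nabla v\in L^p$ and $v\ge1$ a.e. on that set. The potential of $y+rW_p$ is
$$\min\{1,(F_p^\circ(x-y)/r)^{-\beta}\},\qquad\beta=\frac{n-p}{p-1}.$$

Potentials obey a comparison principle. Let $v_1,v_2$ be potentials and $c>0$, and suppose $v_2\ge c$ on the set defining $v_1$. Then $v_2\ge cv_1$. Indeed, $\min(cv_1,v_2)/c$ and $\max(cv_1,v_2)$ are competitors for the two problems. Taking the minimum and maximum of $cv_1$ and $v_2$ preserves the sum of their energies, so uniqueness gives the claim.

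Let $v_p$ be the potential of $K_p$. Comparison with the individual Wulff shapes gives $v_p(\cdot+h)\ge c:=(1+F_p^\circ(h)/r)^{-\beta}$ on $K_p$. Hence $v_p(\cdot+h)\ge cv_p$ everywhere. So $u_p=(1-p)\log v_p$ satisfies
$$u_p(x+h)-u_p(x)\le\frac{n-p}rF_p^\circ(h),\qquad u_p\ge(n-p)\log^+\frac{F_p^\circ}R,$$
where $R$ is fixed with $K_p\subset RW_p$. Also $u_p=0$ on $K_p$. Off $K$ the Euler–Lagrange equation is
$$\operatorname{div}(e^{-u_p}Z_p)=0,\qquad Z_p=F_p(\nabla u_p)^{p-1}DF_p(\nabla u_p).$$

Along a sequence $p\to1$, the functions $u_p$ converge locally uniformly to a proper Lipschitz function $u\ge0$ vanishing on $K$, and $Z_p$ converges weakly-$*$ to a field $z$ with values in $W$. Thus $\operatorname{div}(e^{-u}z)=0$ off $K$. For $0\le\eta\in C_c^\infty(K^c)$,
$$\int\eta e^{-u_p}F_p(\nabla u_p)^p=-\int u_pe^{-u_p}Z_p\cdot\nabla\eta\longrightarrow\int\eta e^{-u}z\cdot\nabla u.$$
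By lower semicontinuity the limit is at least $\int\eta e^{-u}F(\nabla u)$. So $z\in\partial F(\nabla u)$ and $\operatorname{div}z=H$ off $K$.

A test function vanishing on $K$ has zero trace on each $\partial(y_i+r_iW)$. Cutting it off near each of these convex bodies and passing to the limit proves (5). So $u$ is the flow starting from $K$.

### Step 2. Approximation of $E$

Intersecting with a ball does not increase $P$. Hence the infimum $m$ is attained by a bounded set $E^*$ containing $E$ up to a null set.

We may take $E^*$ open. To see this, put $a(\rho)=|B_\rho(x)\setminus E^*|$. Comparison with $E^*\cup B_\rho(x)$ and the isoperimetric inequality give $a^{(n-1)/n}\le Ca'$ a.e. Thus either $a$ vanishes for small $\rho$, or $a\ge c\rho^n$. At every density point of $E^*$ the first alternative holds.

Fix $\delta>0$ and put $O=E^*\cap\{\operatorname{dist}(\cdot,E)<\delta\}$. Exhaust $O$ by an increasing sequence $K_j\subset O$ of finite unions of Wulff shapes. Let $u_j$ be their flows, with fields $z_j$, and put $H_j=F(\nabla u_j)$. By Lemma 1 and (6),
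$$u_j\downarrow u,\qquad U_{0,R}\le u_j\le U_{y,r}\tag{16}$$
for fixed $R,y,r$. Moreover $u=0$ a.e. on $E$.

For $T>0$ put $f_j=\min(u_j-T,0)$ and $f=\min(u-T,0)$. Their supports lie in a fixed ball. Since $u_j$ is a subsolution on $\mathbb R^n$,
$$V(g)\ge V(f_j)+\int H_j(f_j-g)\qquad(g\in X,\ g\le f_j).\tag{17}$$
Taking $g=\min(U_{0,R}-T,0)$ bounds $V(f_j)$, so $f\in X$. Taking $g=f$ and using lower semicontinuity gives
$$V(f_j)\le V(f),\qquad V(f_j)\to V(f).\tag{18}$$

### Step 3. The gradients are equi-integrable

Fix $j$. For $\lambda\ge0$ let $w_\lambda$ and $w_\lambda^r$ be the least minimizers of $V(w)+\lambda\int w$ over $w\in X$ with $w\ge f_j$ and $w\ge(f_j)_r$, respectively. By truncation at $0$, these are the functions of Section 3 for every sufficiently large ball $A$. So Lemma 3(b) applies.

Let $M$ and $M^r$ be the two minimum values at $\lambda=\Lambda>0$. Both minimum values vanish at $\lambda=0$, so (9) gives
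$$M-M^r=\int_0^\Lambda\int(w_\lambda-w^r_\lambda)\,dx\,d\lambda.$$
Put $\psi=(f_j-w_\Lambda^r)_+\le f_j-(f_j)_r$. Using the competitor $w_\Lambda^r\vee f_j$, together with (7) and (17), we get
$$M-M^r\le V(f_j)-V(f_j-\psi)+\Lambda\int\psi\le\int(\Lambda-H_j)_+\big(f_j-(f_j)_r\big).$$
Divide by $r$ and let $r\to0$. By Fatou's lemma, Lemma 3(b) and (10),
$$\int_0^\Lambda V(w_\lambda)\,d\lambda\le\Lambda\int_{\{H_j\le\Lambda\}}F(\nabla f_j).$$
With $e_j(\lambda)=V(f_j)-V(w_\lambda)\in[0,V(f)]$, this reads
$$\int_{\{H_j>\Lambda\}}F(\nabla f_j)\le\frac1\Lambda\int_0^\Lambda e_j(\lambda)\,d\lambda.\tag{19}$$

Optimality gives $\|w_\lambda-f_j\|_1\le V(f)/\lambda$. By (18) and lower semicontinuity, $e_j(\lambda)\to0$ as $j,\lambda\to\infty$ jointly. Since each $H_j$ is bounded, (19) shows that the functions $F(\nabla f_j)=H_j1_{\{u_j<T\}}$ are equi-integrable.

Hence $f\in W^{1,1}$. Every weak $L^1$ limit of $F(\nabla f_j)$ is at least $F(\nabla f)$, and by (18) it has the same integral. Since $T$ is arbitrary,
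$$u\in W^{1,1}_{\rm loc}(\mathbb R^n),\qquad H_j\rightharpoonup H\ \text{ weakly in }L^1_{\rm loc}.$$

### Step 4. Parts (a) and (b)

We claim that
$$V(g)\ge V(f)-\int H(g-f)\tag{20}$$
whenever $g\in X$ and either $g\le f$, or $g=-T$ on $E^*$.

In the first case, the corresponding inequality for $f_j,H_j$ is (17). In the second case, a sufficiently fine mollification $g_\varepsilon$ equals $f_j$ on $K_j$. So (5) gives
$$V(g)\ge\int z_j\cdot\nabla g_\varepsilon=V(f_j)-\int H_j(g_\varepsilon-f_j),$$
and we let $\varepsilon\to0$. In both cases (18), Step 3 and the bounded convergence of $f_j$ let us send $j\to\infty$. This proves (20).

Let $\phi$ be a test function vanishing a.e. on $E$, and choose $T>\sup_{\operatorname{supp}\phi}u$. The left side of (1) is the sum of its values at $\phi_+$ and $-\phi_-$, so we may assume that $\phi$ has one sign.

If $\phi\le0$, use $g=f+\phi$ in (20). If $\phi\ge0$, let $g=-T$ on $E^*$ and $g=f+\phi$ elsewhere. For $t>-T$ the set $G=\{f+\phi<t\}$ contains $E$ up to a null set, so
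$$P(\{g<t\})=P(G\cup E^*)\le P(G)+P(E^*)-P(G\cap E^*)\le P(G).$$
Thus $V(g)\le V(f+\phi)$. Since also $g\le f+\phi$, (20) gives (1). So $u$ is the flow starting from $E$.

Inserting $\eta(u)$ in (5), with $\eta\in C_c^1(0,\infty)$, gives $\int(\eta'+\eta)(t)P(\{u<t\})\,dt=0$. Hence $P(\{u<t\})=m'e^t$ for a.e. $t>0$, and $m'\ge m$ by the definition of $m$. Taking $g=-T1_{E^*}$ in (20) gives
$$Tm\ge(1-T)V(f)=(1-T)(e^T-1)m'.$$
Letting $T\to0$ yields $m'=m$. This proves (a).

Theorem A applies to $u_j$ off $K_j$, and its estimates pass to the limit. By uniqueness, $u$ does not depend on $\delta$. Letting $\delta\to0$ proves (b).

### Step 5. Part (c)

From now on constants may depend on $F$ and $E$, and in this step also on $t$.

Let $t>T_0$ and $\tau=\min(1,(t-T_0)/3)$. Choose $\delta$ in Step 2 so that $u\le t-2\tau$ a.e. within distance $3\delta$ of $E$. By Lemma 2(ii), $u_j<t-\tau$ within distance $2\delta$ of $E$ for large $j$.

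For $t_0\ge t$, the set $\{|u_j-t_0|\le\tau\}$ then has distance at least $\delta$ from $K_j$. By (16) it lies in
$$\{ce^{t_0/(n-1)}-C\le|x|\le Ce^{t_0/(n-1)}\}.$$
So Proposition 5 applies with $\rho=c'e^{t_0/(n-1)}$, where $c'$ and $L$ are independent of $j$ and $t_0$. Hence $F(\nabla\max(u_j,t))\le C/(1+|x|)$ a.e. Let $j\to\infty$.

Now let $E$ be open with $C^1$ boundary. Let $x\in\partial E$ have outer normal $\nu$, and take $a\in\partial F(\nu)$ and $\varepsilon>0$. With $y=x-(1+\varepsilon)ra$, we have $y+rW\subset E$ for small $r$. Thus $u\le U_{y,r}$, and $U_{y,r}(x)=(n-1)\log(1+\varepsilon)$. Compactness of $\partial E$ gives $T_0=0$.

### Step 6. Part (d)

Since $F(\nabla d)=1$ a.e. off $\overline E$, the function $\Lambda d+Md^2$ is a supersolution off $E'=E\cup\{d\ge\delta/2\}$ for every $M\ge0$. For large $M$ it dominates $u$ on $E'$, by (6). By Lemma 1 it dominates $u$ a.e.

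For $h\in\mathbb R^n$, the function $u(\cdot+h)-\Lambda F^\circ(h)-MF^\circ(h)^2$ is therefore a subsolution that is nonpositive on $E$. By Lemma 1 it is at most $u$. Letting $h\to0$ along rays gives $a\cdot\nabla u\le\Lambda$ for all $a\in W$. That is, $H\le\Lambda$.

### Step 7. Part (e)

Put $v=(n-1)\log F^\circ$ and $\zeta=x/F^\circ(x)$. By (16), $u-v$ is bounded near infinity. Let $z$ be the field of $u$, and set $Y=e^{-u}(\zeta+(u-v)z)$. Near infinity, $\operatorname{div}(e^{-u}z)=0$ and $\operatorname{div}\zeta=F(\nabla v)$. Hence
$$\operatorname{div}Y=e^{-u}\big[(H-\zeta\cdot\nabla u)+(F(\nabla v)-z\cdot\nabla v)\big].$$
Both summands are nonnegative, and $|Y|\le C|x|^{1-n}$. Testing with cutoffs shows that $\operatorname{div}Y$ is integrable near infinity.

Let $u_R(x)=u(Rx)-(n-1)\log R$ and $z_R(x)=z(Rx)$. By scaling, as $R\to\infty$,
$$F(\nabla u_R)-\zeta\cdot\nabla u_R\to0,\qquad z_R\cdot\nabla F^\circ\to1\qquad\text{in }L^1_{\rm loc}(\mathbb R^n\setminus\{0\}).$$
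By (b), every sequence $R\to\infty$ has a subsequence along which $u_R\to u_\infty$ locally uniformly and weakly in $W^{1,2}_{\rm loc}(\mathbb R^n\setminus\{0\})$.

Lower semicontinuity gives $F(\nabla u_\infty)=\zeta\cdot\nabla u_\infty$ a.e. So $\nabla u_\infty$ lies in the normal cone of $W$ at $\zeta$, which for a.e. $x$ is generated by $\nabla F^\circ(x)$. In the locally bi-Lipschitz polar coordinates $(F^\circ(x),x/|x|)$, the angular derivatives of $u_\infty$ therefore vanish. Thus $u_\infty=g(F^\circ)$ with $g$ continuous.

By (5), the flux $-\int e^{-u}z\cdot\nabla\phi$ is the same for all test functions equal to $1$ on $E$. The choice $\phi=(1-u)_+$ and part (a) show that it equals $m$. Now take $\phi=\eta(F^\circ/R)$, where $\eta\in C_c^1[0,\infty)$ equals $1$ near $0$. Passing to the limit,
$$m=-n|W|\int_0^\infty\eta'(\rho)e^{-g(\rho)}\rho^{n-1}d\rho.$$
Since $\eta$ is arbitrary, $e^{g(\rho)}=n|W|\rho^{n-1}/m$. The limit is thus independent of the subsequence, which proves (e). ∎

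## 7. Proof of Theorem C

Here $W$ is the product of the closed unit balls of $\mathbb R^2$ and $\mathbb R^{n-2}$; the normalization of $F$ plays no role. Suppose $u=u(x,y)$ is smooth with nonzero gradient, and that
$$k=|\nabla u|-\operatorname{div}\frac{\nabla u}{|\nabla u|}$$
satisfies $|k|\le C_0$. Regard $u$ as a function on $\mathbb R^n$, with $(x,y)=(x_1,x_2)$. For $|x_3|<1/C_0$, the field
$$z=\Big(\frac{\nabla u}{|\nabla u|},\,x_3k,\,0,\dots,0\Big)$$
belongs to $\partial F(\nabla u)$ and has divergence $F(\nabla u)$. So it suffices to find planar functions with bounded $k$ and large gradient.

For small $(x,y,\varepsilon)\ne0$, define $M>0$ by
$$\Phi:=y^2+M^2x^4+\varepsilon^2-e^{-2M}=0.$$
The function $\Phi$ is strictly increasing in $M>0$. So $M$ is well defined and smooth, and $M\to\infty$ as $(x,y,\varepsilon)\to0$. Put
$$u=u_\varepsilon=My+\tfrac12M^2x^2,\qquad\rho=e^{-M},\qquad\ell=(\rho/M)^{1/2}.$$

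We have $|x|\le\ell$, $|y|\le\rho$ and $\Phi_M\ge2\rho^2$. Also $|\partial_x^i\partial_y^j\partial_M^l\Phi|\le C\rho^2\ell^{-i}\rho^{-j}$ for $1\le i+j+l\le2$. Implicit differentiation gives
$$|\partial_x^i\partial_y^jM|\le C\ell^{-i}\rho^{-j}\qquad(1\le i+j\le2).$$

Let $b=y+Mx^2$. Then $b=O(\rho)$, $b_x=O(\rho/\ell)$ and $b_y=O(1)$. Using $\rho=M\ell^2$, we find, uniformly in $\varepsilon$,
$$u_x=M^2x+bM_x=O(M^2\ell),\qquad u_y=M+bM_y=M+O(1),$$
$$u_{xx}=M^2+O(M),\qquad u_{xy}=O(1/\ell),\qquad u_{yy}=O(1/\rho).$$
Since $M^2\ell$ is bounded, $|\nabla u|=M+O(1)$. Moreover,
$$\operatorname{div}\frac{\nabla u}{|\nabla u|}=\frac{u_{xx}u_y^2-2u_{xy}u_xu_y+u_{yy}u_x^2}{|\nabla u|^3}=\frac{M^4+O(M^3)}{M^3+O(M^2)}=M+O(1).$$
So $k$ is uniformly bounded in a fixed neighbourhood of the origin.

For $\varepsilon>0$ we obtain smooth solutions with $|\nabla u_\varepsilon(0)|=\log(1/\varepsilon)$.

For $\varepsilon=0$, the function $u_0$ extends continuously by $0$ to $\{x=y=0\}$. Its gradient is integrable because $M\le\log(1/|y|)$. The equation holds off $\{x=y=0\}$. This set has codimension two and $z$ is bounded, so a cutoff argument extends the equation across it. Finally, $u_0(0,y)=y\log(1/|y|)$. ∎
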